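\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,margin=1.4in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Simple Games and Homogeneous Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Aguilera, M\"uller and Schlicht. The first says that $\sigma$-projective determinacy is equivalent to determinacy for simple games of length $\omega^2$ (Theorem \ref{thm:equiv}). The second derives the determinacy of simple clopen games of rank at most $\gamma$ from mice of class $S_\gamma$ (Theorem \ref{thm:mice}). Both proofs rest on generating the $\sigma$-projective sets by a single operation, to which the Martin--Steel theorem applies at the cost of one Woodin cardinal.
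\end{abstract}

\maketitle

\section{Introduction}

We work in $\ZFC$ and write $\R$ for the Baire space $\omega^\omega$. In a \emph{round}, Players I and II choose natural numbers in alternation until they have built a real. The game of length $\omega$ with payoff $A\subseteq\R$ consists of one round, which Player I wins when the resulting real lies in $A$. We call the game, and the set $A$, \emph{determined} when some player has a winning strategy. Games of length $\omega\cdot n$ and $\omega^2$ consist of $n$ and $\omega$ rounds, respectively.

\begin{definition}
A subset of some $\R^k$ is \emph{$\sigma$-projective} if it can be generated from open sets by complementation, countable union and projection.
\end{definition}

Aguilera, M\"uller and Schlicht \cite{AMS} showed that these sets are determined exactly when certain games of length $\omega^2$, which they call simple, are determined. They then proved the determinacy of simple clopen games from mice, rank by rank, with Neeman's methods for long games \cite{Ne04}. Aguilera \cite{Ag21} extended the equivalence to all clopen games of length $\omega^2$. He also has an inner-model-theoretic proof of $\sigma$-projective determinacy \cite{Ag18}. We know that proof only from its description in \cite{AMS}, so we cannot compare it with ours or exclude some overlap.

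The ideas we use are classical. Replacing a round by a quantifier over strategies goes back at least to Blass \cite{Bl75}. At the projective levels, it is a familiar method, going back to Woodin, to apply the Martin--Steel theorem \cite{MSt} inside a mouse and to pass to $V$ by genericity iterations (cf.\ \cite{St95,Ne95}). We make this method pass through limit levels by carrying along two correctness statements about trees.

\medskip
\noindent\textbf{Summary of results.} Sections \ref{sec:simple} and \ref{sec:test} prove the equivalence \cite[Theorem 2.4]{AMS}. Each direction is one induction. The first computes winning regions directly, with no chain of auxiliary long games. The second is a version of the decoding games of \cite{AMS} whose games are simple by construction.

Section \ref{sec:mice} proves \cite[Theorem 4.4]{AMS}, from the same hypothesis at every rank. The proof in \cite{AMS} follows the long game through a sequence of mice. It defines formulae, forcing names and names for names by a simultaneous recursion, proves that embeddings preserve them, and reorganizes generic extensions as mice. None of this is needed here, since Section \ref{sec:simple} has already reduced the problem to games of length $\omega$. Instead of Neeman's theorem on long games, we quote standard facts on homogeneous trees and his genericity iteration theorem. Each involves at most one Woodin cardinal. We do not treat the further applications in \cite[Section 5]{AMS}.

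\section{Simple games and their winning regions}\label{sec:simple}

\begin{definition}[\cite{AMS}]\label{def:simple}
For a pointclass $\Gamma$, the \emph{simple $\Gamma$ games} of length $\omega^2$ are generated by two rules.
\begin{enumerate}[label=(\roman*)]
\item A game whose winner depends only on the first $n$ rounds, through a payoff set $A\subseteq\R^n$ in $\Gamma$, is simple.
\item Given simple games $G_i$ for $i<\omega$, a number $n$ and one of the players, the following game is simple. After $n$ rounds, the given player chooses some $i<\omega$. Play goes on as in $G_i$, where the first $\omega\cdot n$ moves are retained and the move $i$ is discarded.
\end{enumerate}
\end{definition}

\begin{theorem}[Aguilera--M\"uller--Schlicht]\label{thm:equiv}
Determinacy for any one of the following classes implies determinacy for the other two:
\begin{enumerate}
\item the $\sigma$-projective games of length $\omega$;
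\item the simple $\sigma$-projective games of length $\omega^2$;
\item the simple clopen games of length $\omega^2$.
\end{enumerate}
\end{theorem}

The implication $(2)\Rightarrow(3)$ is trivial. We obtain $(1)\Rightarrow(2)$ from Proposition \ref{prop:down}, and $(3)\Rightarrow(1)$ is Proposition \ref{prop:up}. Both use the following continuation of the projective hierarchy.

\begin{definition}
Let $\PP_0$ consist of the clopen subsets of the spaces $\R^k$, and let $\PP_\lambda=\bigcup_{\alpha<\lambda}\PP_\alpha$ for limit $\lambda$. Let $\PP_{\alpha+1}$ consist of the sets
\begin{equation}\label{eq:op}
A=\{x\in\R^k:\forall i<\omega\ \forall y\in\R\ \ (x,y)\notin B_i\},\qquad\text{where each } B_i\in\PP_\alpha.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:closure}
The classes $\PP_\alpha$ increase with $\alpha$ and are closed under continuous preimages. The class $\PP_{\alpha+1}$ contains the complement of every countable union of sets in $\PP_\alpha$, and it is closed under countable intersections and $\forall^{\R}$. The $\sigma$-projective sets are those in $\bigcup_{\alpha<\omega_1}\PP_\alpha$.
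\end{lemma}

\begin{proof}
Continuous substitution commutes with \eqref{eq:op}. For complements of unions, let $y$ be a dummy variable. This gives $\PP_0\subseteq\PP_1$, and the other inclusions follow by induction. For intersections and $\forall^\R$, contract two quantifiers of the same kind. Hence $\bigcup_{\alpha<\omega_1}\PP_\alpha$ contains the clopen sets and is closed under complements, countable intersections and $\forall^\R$. It therefore contains all $\sigma$-projective sets, and the converse is clear.
\end{proof}

If the sets in $\PP_\alpha$ are determined, so are their complements, since the players exchange roles after the first move.

We regard a simple $\sigma$-projective game $G$ as given together with its construction. Its \emph{rank} is $\gr(G)=\rho+n$, where $n$ is as in the last rule applied and
\[
\rho=\begin{cases}
\text{the least $\beta$ with $A\in\PP_{\beta+1}$} & \text{for rule (i)},\\
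\sup_{i<\omega}(\gr(G_i)+\omega) & \text{for rule (ii)}.
\end{cases}
\]
The rank is countable. For clopen payoffs $\rho=0$ in rule (i), so on simple clopen games this is the game rank of \cite{AMS}.

\begin{proposition}\label{prop:down}
If the subsets of $\R$ in $\PP_\gamma$ are determined, then so is every simple $\sigma$-projective game of rank at most $\gamma$.
\end{proposition}

\begin{proof}
Identify positions of length $\omega\cdot m$ with elements of $\R^m$. A player's \emph{region at $m$} is the set of such positions from which that player has a winning strategy. Call $G$ \emph{$\beta$-solved at $m$} if the two regions at $m$ partition $\R^m$ and one of them is in $\PP_\beta$.

\begin{claim}
If $\beta\leq\gamma$ is a successor ordinal and $G$ is $\beta$-solved at $m+1$, then $G$ is $(\beta+1)$-solved at $m$.
\end{claim}

\begin{proof}
Let $X\in\PP_\beta$ be the region of one player at $m+1$. From $x\in\R^m$, consider the single round in which this player aims for $\{z:(x,z)\in X\}$. This game is determined. Whoever wins it also wins $G$ from $x$, by switching afterwards to a winning strategy for the position reached. So the regions at $m$ partition $\R^m$, and the opponent's region is
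\[
\{x:\forall\sigma\ (x,\sigma)\notin B\},\qquad\text{where } B=\{(x,\sigma):\forall y\ (x,\sigma*y)\in X\}.
\]
Here $\sigma*y$ is the outcome of the round when our player uses the strategy coded by $\sigma$ and the opponent plays the digits of $y$. By Lemma \ref{lem:closure}, $B\in\PP_\beta$.
\end{proof}

We show by induction on the construction of $G$ that if $\gr(G)=\rho+n\leq\gamma$, then $G$ is $(\gr(G)+1)$-solved at every $m$. The case $m=0$ gives the proposition. It suffices to show that $G$ is $(\rho+1)$-solved at every $m\geq n$, because the claim then applies successively with $\beta=\rho+1,\dots,\rho+n$.

For rule (i) this is immediate. For rule (ii), $\rho$ is a limit ordinal above every $\gr(G_i)$. By induction, the two regions of $G_i$ at $m$ are complementary and both lie in $\PP_\rho$. If $m=n$, the choosing player wins from the union of that player's regions in the games $G_i$. If $m>n$, a position $x$ continuously determines the choice $i(x)$ and the position $x^*$ obtained by discarding it, and Player I wins from
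\[
\bigcup_{i<\omega}\{x: i(x)=i\text{ and $x^*$ is in the region of Player I in $G_i$}\}.
\]
In both cases we have a countable union of sets in $\PP_\rho$, and the other player wins from its complement, which is in $\PP_{\rho+1}$.
\end{proof}

\section{Testing games}\label{sec:test}

We now complete the proof of Theorem \ref{thm:equiv}.

\begin{proposition}\label{prop:up}
Determinacy for simple clopen games implies that every $\sigma$-projective subset of $\R$ is determined.
\end{proposition}

\begin{proof}
Say that a simple clopen game \emph{tests} $A\subseteq\R^k$ if it opens with $k$ rounds, Player I has a winning strategy from every $x\in A$, and Player II has one from every $x\in\R^k\setminus A$. A winning strategy never leads to a position won by the opponent. So if $G$ tests $A\subseteq\R$, the first round of a winning strategy for $G$ wins the game with payoff $A$ for the same player.

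It remains to show, by induction on $\alpha$, that the sets in $\PP_\alpha$ and their complements can be tested. Rule (i) handles $\alpha=0$, and limit stages are trivial. Let $A$ be as in \eqref{eq:op}. Write $z_{\mathrm I}$ and $z_{\mathrm{II}}$ for the sequences of moves of the two players in a round $z$. By induction there are games $G_i$ testing the sets
\[
\{(x,z):(x,z_{\mathrm{II}})\notin B_i\}.
\]
Combine them by rule (ii), with $n=k+1$ and Player II choosing. If $x\in A$, then Player I wins $G_i$ from $(x,z)$, whatever $z$ and $i$ are. If $x\notin A$, say $(x,y)\in B_i$, then Player II wins by playing the digits of $y$ and choosing $i$. So this game tests $A$. To test the complement of $A$, use the sets $\{(x,z):(x,z_{\mathrm I})\in B_i\}$ and let Player I choose.
\end{proof}

\section{Determinacy from mice}\label{sec:mice}

By Proposition \ref{prop:down}, we need only consider games of length $\omega$. We shall show that a suitable mouse believes the payoff to be homogeneously Suslin, and that its winning strategies remain winning in $V$.

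Premice are built over reals and are as in \cite{St10}. We write $o(Q)$ for the ordinal height of $Q$, and $\omega_1$-iterability refers to countable stacks of countable trees. As in \cite[Section 4]{AMS}, a premouse in one of the following classes is understood to be either active or a proper class.

\begin{definition}[\cite{AMS}]
Let $Q$ be an $\omega_1$-iterable premouse which is active or a proper class, and let $\eta<o(Q)$. Then $Q$ is always \emph{of class $S_0$ above $\eta$}. It is \emph{of class $S_{\alpha+1}$ above $\eta$} if some $Q'\trianglelefteq Q$ has a Woodin cardinal $\delta>\eta$ and is of class $S_\alpha$ above $\delta$. For a limit $\lambda<\omega_1^Q$, it is \emph{of class $S_\lambda$ above $\eta$} if it is of class $S_\alpha$ above $\eta$ for every $\alpha<\lambda$. We omit ``above $0$''.
\end{definition}

\begin{theorem}[Aguilera--M\"uller--Schlicht]\label{thm:mice}
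Let $\gamma<\omega_1$. Assume that each real is recursive in some $x$ for which there is a proper class $x$-premouse of class $S_\gamma$ satisfying $\ZFC$. Then all simple clopen games of rank at most $\gamma$ are determined.
\end{theorem}

We prove that the sets in $\PP_\gamma$ are determined. In particular, the hypothesis for all $\gamma<\omega_1$ yields $\sigma$-projective determinacy.

\subsection{Background}
Fix a finite fragment $\ZFC^*$ of $\ZFC$ large enough for the arguments below. For a tree $T$ on $\omega^k\times Z$, let $p[T]\subseteq\R^k$ be its projection. We use two elementary facts throughout. First, if $j$ is an elementary embedding between transitive models, then $p[T]\subseteq p[j(T)]$ in $V$: apply $j$ to each node of a branch. Second, if a transitive model of $\ZFC^*$ contains a sequence $\langle T_i:i<\omega\rangle$ and $\bigcap_i p[T_i]\neq\emptyset$, then the same holds in the model. This is absoluteness of wellfoundedness for the tree that searches for a common point together with branches.

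The tree $T$ is \emph{$\kappa$-homogeneous} if its nonempty sections $T_s$ carry $\kappa$-complete ultrafilters $\mu_s$, compatible under projection, such that the tower $\langle\mu_{x\restriction n}:n<\omega\rangle$ is countably complete for every $x\in p[T]$. The set $p[T]$ is then \emph{$\kappa$-homogeneously Suslin}. Here $\kappa$ is always uncountable. Such subsets of $\R$ are determined, by Martin's argument (\cite{Ma70}; see \cite[Section 4]{Ne10}).

We allow principal ultrafilters, so closed sets are $\kappa$-homogeneously Suslin for every $\kappa$. We also recall that the $\kappa$-homogeneously Suslin sets are closed under countable intersections. Indeed, interleave the trees and take finite products of the measures; a thread through given sets of measure one is then found one tower at a time.

\begin{theorem}\label{thm:MS}
Let $\delta$ be Woodin, let $T$ be a $\delta^+$-homogeneous tree on $\omega^{k+1}\times Z$, and let $C=\{x:\forall y\ (x,y)\notin p[T]\}$.
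\begin{enumerate}
\item \textup{(Martin--Steel \cite{MSt}.)} For every $\kappa<\delta$, the set $C$ is $\kappa$-homogeneously Suslin, witnessed by a tree and measures in $V_\delta$.
\item \textup{(Martin--Solovay \cite{MSo}; see \cite[Section 1]{St09}.)} There is a tree $U$ on $\omega^k\times 2^\delta$ such that $p[U]=\{x:\forall y\ (x,y)\notin p[T]\}$ holds in $V$ and in every $\Col(\omega,\delta)$-extension.
\end{enumerate}
\end{theorem}

When $p[T]$ is closed, these are the classical results of Martin and Shoenfield on coanalytic sets. The size bounds are often left implicit, so we recall the reasons for them. The measures in (1) are derived from the embeddings of finite iteration trees with extenders in $V_\delta$. Each therefore concentrates on a set of size less than $\delta$, and one restricts the tree to these countably many sets. In (2), there are $2^\delta$ nice names for reals, and a name for a corresponding branch has at most $\delta$ possible entries, so a subtree of size $2^\delta$ suffices.

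\begin{theorem}[Neeman \cite{Ne95}; see {\cite[Section 7]{Ne10}}]\label{thm:gen}
Let $N$ be a countable transitive model of $\ZFC^*$, let $\delta$ be Woodin in $N$, and let $x\in\R^k$. There is an iteration tree of length $\omega$ on $N$, based on $V_\delta^N$, such that for every cofinal wellfounded branch, with embedding $e\colon N\to N'$, some $\Col(\omega,e(\delta))$-extension of $N'$ contains $x$.
\end{theorem}

By a \emph{mouse} we mean an $\omega_1$-iterable premouse satisfying $\ZFC^*$. As usual, when Theorem \ref{thm:gen} is applied to a mouse, the extenders are taken from its sequence. An \emph{iteration} of a countable mouse $M$ is the elementary embedding $j\colon M\to P$ given by a stack of at most $\omega$ nondropping trees of length $\omega$, with branches chosen by a fixed iteration strategy. Then $P$ is a countable mouse, which we equip with the tail strategy. We put $j(M)=P$.

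\subsection{Woodin pairs}
We first put the hypothesis in a form suited to induction. If $Q$ is an active $\omega_1$-iterable premouse whose last extender $F$ has critical point $\kappa$, let $Q^+=i_F(Q|\kappa)$. This is a model of $\ZFC$ and an initial segment of $\mathrm{Ult}(Q,F)$, so it is a mouse. By coherence it agrees with $Q$ below $o(Q)$, which is a cardinal of $Q^+$ (see \cite[Section 2]{St10}). Thus $Q^+$ retains all Woodin cardinals and all proper initial segments of $Q$. If $Q$ is a proper class, let $Q^+=Q$.

\begin{definition}
A \emph{pair} $(M,\delta)$ consists of a mouse and one of its Woodin cardinals. A pair $(N,\delta')$ is a \emph{successor} of $(M,\delta)$ if $\delta<\delta'$ and either $N=M$, or $N=Q^+$ for some active $Q\lhd M$ with $\delta<o(Q)$. Recursively, a pair has \emph{depth at least $\alpha$} if for every $\beta<\alpha$ it has a successor of depth at least $\beta$.
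\end{definition}

For such a successor we have $N\subseteq M$ and $V_\delta^N=V_\delta^M=M|\delta$, so $\delta$ is Woodin in $N$. An elementary embedding $j\colon M\to P$ of mice sends successors to successors and restricts to an elementary embedding $N\to j(N)$. So, by induction on $\alpha$, if $(M,\delta)$ has depth at least $\alpha$, then so does $(P,j(\delta))$.

\begin{lemma}\label{lem:pair}
If there is an $x$-premouse of class $S_{\alpha+1}$, then there is a countable pair over $x$ of depth at least $\alpha$.
\end{lemma}

\begin{proof}
If $\delta$ is Woodin in $Q$ and $Q$ is of class $S_\alpha$ above $\delta$, then $(Q^+,\delta)$ has depth at least $\alpha$. This follows by induction on $\alpha$: the zero and limit cases are trivial, and a witness $(Q',\delta')$ in the successor case gives the successor $((Q')^+,\delta')$. So some pair $(M,\delta)$ over $x$ has depth at least $\alpha$. Since $\alpha$ is countable, this is witnessed by countably many ordinals and active premice in $M$. Collapse a countable, sufficiently elementary substructure of $M$ containing them. The result is $\omega_1$-iterable because it embeds into $M$, and the collapsed witnesses give it the required depth.
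\end{proof}

\subsection{The induction}
A \emph{code of level $0$} is a tree on $\omega^k$; it codes its set of branches. If $c_i$ is a code of level $\alpha_i$ for $B_i\subseteq\R^{k+1}$, then $\langle c_i:i<\omega\rangle$ is a \emph{code of level $(\sup_i\alpha_i)+1$} for the set $A$ in \eqref{eq:op}. Every set in $\PP_\alpha$ has a code of level at most $\alpha$. In a statement made inside a model, $A$ denotes that model's interpretation of the code, which depends only on the reals of the model.

\begin{definition}
Let $K$ be a transitive model of $\ZFC^*$ and let $c\in\mathrm{HC}^K$ be a code for $A$. Then $K$ is \emph{good for $c$} if:
\begin{enumerate}[label=(\alph*)]
\item $K\models$ ``$A$ is $\kappa$-homogeneously Suslin for every $\kappa$'';
\item for every tree $S\in K$, if $K\models p[S]\subseteq A$, then $p[S]\subseteq A$;
\item for every tree $S\in K$, if $K\models p[S]\cap A=\emptyset$, then $p[S]\cap A=\emptyset$.
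\end{enumerate}
\end{definition}

If $c$ has level $0$, then every such $K$ is good for $c$. Indeed, $A$ is closed, so (a) holds, and (b) and (c) follow from absoluteness of wellfoundedness.

\begin{proposition}\label{prop:good}
Let $(M,\delta)$ be a countable pair of depth at least $\alpha$, and let $c\in\mathrm{HC}^M$ be a code of level at most $\alpha+1$. Then $M|\delta$ is good for $c$.
\end{proposition}

\begin{proof}
We use induction on $\alpha$, for all pairs at once. We may assume that $c=\langle c_i:i<\omega\rangle$, where $c_i$ codes $B_i$. Thus $c$ codes $A=\bigcap_iA_i$, where
\[
A_i=\{x:\forall y\ (x,y)\notin B_i\}.
\]
If $c_i$ has level $0$, put $N_i=K_i=M$. Otherwise $c_i$ has level $\beta+1$ for some $\beta<\alpha$. In that case choose a successor $(N_i,\delta_i)$ of $(M,\delta)$ of depth at least $\beta$, and put $K_i=N_i|\delta_i$. The models $M$, $N_i$ and $K_i$ have the same $V_\delta$, and so the same reals. Since elementary embeddings preserve depth, the induction hypothesis gives:
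\begin{equation}\label{eq:IH}
\text{$K_i$ is good for $c_i$, and so is $j(K_i)$ for every iteration $j$ of $M$.}
\end{equation}
By (a) for $K_i$, fix $T_i\in K_i$ which is $\delta^+$-homogeneous and projects to $B_i$ in $K_i$, and hence in $N_i$.

\medskip
\emph{Condition} (a). Let $\kappa<\delta$. By Theorem \ref{thm:MS}(1) in $N_i$, the set $A_i$ is $\kappa$-homogeneously Suslin in $V_\delta^{N_i}=M|\delta$. This holds for every $i$, so the intersection $A$ is $\kappa$-homogeneously Suslin in $M|\delta$.

\medskip
\emph{Condition} (b). Let $S\in M|\delta$ and suppose that $M|\delta\models p[S]\subseteq A$. Then $K_i$ satisfies $(p[S]\times\R)\cap B_i=\emptyset$. By (c) for $K_i$, applied to $S$ with a dummy coordinate, this is true in $V$. As $i$ was arbitrary, $p[S]\subseteq A$.

\medskip
\emph{Condition} (c). Working in $M$, let $W_i$ be the disjoint sum of all trees $U$ on $\omega^k\times\delta^+$ with $p[U]\subseteq A_i$. That is, a branch through $W_i$ consists of one such $U$ and a branch through it. The sequence $\langle W_i:i<\omega\rangle$ is defined in $M$ from $\delta$ and $c$, and $M\models p[W_i]\subseteq A_i$.

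\begin{claim}
For every $x\in A_i$ there is an iteration $j$ of $M$, given by a single tree, such that $x\in p[j(W_i)]$.
\end{claim}

\begin{proof}
Let $U$ be obtained from $T_i$ by Theorem \ref{thm:MS}(2) in $N_i$. Since mice satisfy $\mathsf{GCH}$, the tree $U$ is a summand of $W_i$.

Apply Theorem \ref{thm:gen} to $N_i$, $\delta$ and $x$. As $N_i|\delta=M|\delta$, the same extenders and tree order give an iteration tree on $M$. The strategy for $M$ picks a branch, with embedding $j$. Let $e\colon N_i\to N'$ be the embedding along that branch in the tree on $N_i$. The usual copying maps give an elementary $\pi\colon N'\to j(N_i)$ with $\pi\circ e=j\restriction N_i$. So $N'$ is wellfounded, and $x$ lies in a $\Col(\omega,e(\delta))$-extension of $N'$.

By the choice of $U$, either $x\in p[e(U)]$ or $(x,y)\in p[e(T_i)]$ for some $y$. Applying $\pi$, we get
\[
x\in p[j(U)]\qquad\text{or}\qquad\exists y\ (x,y)\in p[j(T_i)].
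\]
By \eqref{eq:IH}, condition (b) holds for $j(K_i)$, so $p[j(T_i)]\subseteq B_i$ in $V$. Since $x\in A_i$, the second alternative fails. Hence $x\in p[j(U)]\subseteq p[j(W_i)]$.
\end{proof}

Now let $S\in M|\delta$ and suppose that $x\in p[S]\cap A$. The claim applies equally to every iterate of $(M,\delta)$, since the iterate has depth at least $\alpha$ and its version of $W_i$ is the image of $W_i$. Use the claim for $i=0,1,2,\dots$ in turn, each time on the iterate reached so far, and let $j\colon M\to P$ be the direct limit embedding. Membership in a projection persists under the later embeddings, so
\[
x\in p[j(S)]\cap\bigcap_{i<\omega}p[j(W_i)].
\]
By absoluteness this intersection is nonempty in $P$. By elementarity $p[S]\cap\bigcap_ip[W_i]$ is nonempty in $M$. So $p[S]\cap A\neq\emptyset$ holds in $M$, and therefore in $M|\delta$.
\end{proof}

\begin{remark}
A real in a generic extension of $M$ need not belong to the corresponding extension of $N_i$. This is why we use a separate genericity iteration for each $i$.
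\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:mice}]
By Proposition \ref{prop:down}, it suffices to show that every $A\subseteq\R$ in $\PP_\gamma$ is determined. For $\gamma=0$ this is the Gale--Stewart theorem, and a limit $\gamma$ reduces to smaller ordinals by the definitions of $\PP_\gamma$ and $S_\gamma$. So let $\gamma=\alpha+1$, and let $c$ be a code for $A$ of level at most $\alpha+1$.

Apply the hypothesis to a real coding $c$. Lemma \ref{lem:pair} gives a countable pair $(M,\delta)$ of depth at least $\alpha$ with $c\in\mathrm{HC}^M$. By Proposition \ref{prop:good}, $M|\delta$ is good for $c$. By (a), it contains a strategy $\sigma$ which it believes to be winning in the game with payoff $A$. Let $S\in M|\delta$ be the tree of positions consistent with $\sigma$, with a dummy second coordinate, so that $p[S]$ is the set of runs by $\sigma$. If $\sigma$ is a strategy for Player I, then $p[S]\subseteq A$ by (b). If it is a strategy for Player II, then $p[S]\cap A=\emptyset$ by (c). In either case $\sigma$ is winning in $V$.
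\end{proof}

\begin{thebibliography}{AMS21}

\bibitem[Ag18]{Ag18}
J.~P. Aguilera, \emph{$\sigma$-projective determinacy}, preprint, cited in \cite{AMS}.

\bibitem[Ag21]{Ag21}
J.~P. Aguilera, \emph{Shortening clopen games}, J. Symb. Log. \textbf{86} (2021), 1541--1554.

\bibitem[AMS21]{AMS}
J.~P. Aguilera, S.~M\"uller and P.~Schlicht, \emph{Long games and $\sigma$-projective sets}, Ann. Pure Appl. Logic \textbf{172} (2021), 102939. arXiv:2011.04947.

\bibitem[Bl75]{Bl75}
A.~Blass, \emph{Equivalence of two strong forms of determinacy}, Proc. Amer. Math. Soc. \textbf{52} (1975), 373--376.

\bibitem[Ma70]{Ma70}
D.~A. Martin, \emph{Measurable cardinals and analytic games}, Fund. Math. \textbf{66} (1970), 287--291.

\bibitem[MSo69]{MSo}
D.~A. Martin and R.~M. Solovay, \emph{A basis theorem for $\Sigma^1_3$ sets of reals}, Ann. of Math. (2) \textbf{89} (1969), 138--159.

\bibitem[MSt89]{MSt}
D.~A. Martin and J.~R. Steel, \emph{A proof of projective determinacy}, J. Amer. Math. Soc. \textbf{2} (1989), 71--125.

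\bibitem[Ne95]{Ne95}
I.~Neeman, \emph{Optimal proofs of determinacy}, Bull. Symb. Log. \textbf{1} (1995), 327--339.

\bibitem[Ne04]{Ne04}
I.~Neeman, \emph{The Determinacy of Long Games}, de Gruyter, Berlin, 2004.

\bibitem[Ne10]{Ne10}
I.~Neeman, \emph{Determinacy in $L(\mathbb R)$}, in: Handbook of Set Theory, Springer, 2010.

\bibitem[St95]{St95}
J.~R. Steel, \emph{Projectively well-ordered inner models}, Ann. Pure Appl. Logic \textbf{74} (1995), 77--104.

\bibitem[St09]{St09}
J.~R. Steel, \emph{The derived model theorem}, in: Logic Colloquium 2006, Cambridge University Press, 2009.

\bibitem[St10]{St10}
J.~R. Steel, \emph{An outline of inner model theory}, in: Handbook of Set Theory, Springer, 2010.

\end{thebibliography}

\end{document}
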